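\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\md}{\mathbf{D}}
\newcommand{\mg}{\mathbf{G}}
\newcommand{\mh}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mr}{\mathbf{R}}
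\newcommand{\ms}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Generalized Flow on Moderately Dense Graphs\\ without Expanders or Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Jiang, Kapralov, Li, and Sidford: a linear program with $m$ bounded variables and $n$ equations, in which each variable occurs in at most two equations, can be solved to accuracy $\delta$ in randomized $\wt O((m+n^{1.5})\cdot\polylog(W/\delta))$ time, where $W$ bounds the magnitude of the input. Generalized maximum flow and generalized minimum cost flow are special cases. Like the original proof, ours supplies a heavy hitter data structure to the interior point method of van den Brand et al. The original data structure rests on expander decomposition, expander pruning, and a spectral theory of lossy graphs. Ours needs none of these. It splits the graph along level sets of the query vectors, and it is analyzed by one expectation bound and one charging argument.
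\end{abstract}

\section{Introduction}

In a \emph{generalized flow problem} we are given a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, capacities $u\in\R^E_{>0}$, and loss factors $\gamma\in\R^E_{>0}$. When $f_e$ units enter the edge $e=(a,b)$ at $a$, then $\gamma_ef_e$ units arrive at $b$. The vector of net inflows is therefore $\mb_G^\top f$, where row $e$ of $\mb_G$ has $-1$ in column $a$ and $\gamma_e$ in column $b$. There are two basic problems over flows $0\le f\le u$.
\begin{itemize}
\item \emph{Generalized maximum flow}: given $s,t\in V$, maximize the net inflow at $t$ subject to zero net inflow outside $\{s,t\}$.
\item \emph{Generalized minimum cost flow}: given $c\in\R^E$ and $d\in\R^V$, minimize $c^\top f$ subject to $\mb_G^\top f=d$.
\end{itemize}
Both are linear programs of the form
\begin{equation}\label{eq:lp}
\OPT=\min\{c^\top x \;:\; \ma^\top x=b,\ \ell\le x\le u\}
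\end{equation}
in which $\ma\in\R^{m\times n}$ is \emph{two-sparse}, meaning that no row has more than two non-zero entries.

Jiang, Kapralov, Li, and Sidford \cite{jkls25} showed that such programs can be solved to high accuracy in nearly linear time when $m\ge n^{1.5}$. They start from the interior point method (IPM) of \cite{bll21}, which works for any matrix $\ma$ once it is given three data structures for $\ma$. One of these solves linear systems, and was already available for two-sparse matrices \cite{ds08}. The other two must find and sample the large entries of $\mg\ma h$ without computing this vector, where $h$ is a query and $\mg$ is a changing diagonal matrix. Building them is the main difficulty, and it occupies Sections~4--7 of \cite{jkls25}. The goal of this paper is to replace those sections by an elementary argument.

\subsection{Our Results}

We reprove the main theorem of \cite{jkls25}. Let $W_{\ma}$ be the largest value of $|\ma_{ij}|$ or $1/|\ma_{ij}|$ over the non-zero entries of $\ma$.

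\begin{theorem}[Two-sparse LP, Theorem 1.2 of \cite{jkls25}]\label{thm:main}
Suppose that $\ma$ is two-sparse and \eqref{eq:lp} is feasible. Let
\[
W=\max\Big\{W_{\ma},\|c\|_\infty,\|b\|_\infty,\|u\|_\infty,\|\ell\|_\infty,\frac{\max_i(u_i-\ell_i)}{\min_i(u_i-\ell_i)}\Big\}.
\]
Given $\delta>0$, a randomized algorithm running in time\footnote{$\wt O(\cdot)$ hides $\polylog(m+n)$ factors, and ``w.h.p.''\ means with probability at least $1-m^{-C}$ for any prescribed constant $C$. As usual, $\delta$ stands for $\min\{\delta,1/2\}$ inside the logarithm.} $\wt O((m+n^{1.5})\cdot\polylog(W/\delta))$ finds w.h.p.\ a vector $x$ with
\[
\ell\le x\le u,\qquad \|\ma^\top x-b\|_\infty\le\delta,\qquad c^\top x\le\OPT+\delta .
\]
\end{theorem}

\begin{corollary}[Generalized flows]\label{cor:flow}
Feasible instances of generalized maximum flow and generalized minimum cost flow can be solved w.h.p.\ in time $\wt O((m+n^{1.5})\cdot\polylog(W/\delta))$, with additive error $\delta$ in the objective and in each inflow constraint. Here $W$ bounds $\gamma_e$, $1/\gamma_e$, $|c_e|$, $u_e$, and $u_e/u_{e'}$ for all edges $e,e'$.
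\end{corollary}

The new part of the proof is one data structure (Theorem~\ref{thm:cover}), whose analysis invokes no outside result. Beyond it we cite only the IPM and the linear system solver, both of which \cite{jkls25} also use as black boxes. We use no lemma of \cite{jkls25}. Table~\ref{tab:compare} compares the two proofs. We have not optimized logarithmic factors, and our power of $\log(W/\delta)$ is larger than theirs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{5.7cm}|p{4.4cm}|}
\hline
\textbf{Step} & \textbf{\cite{jkls25}} & \textbf{This paper}\\ \hline\hline
Multipliers close to $1$ & sign doubling, bipartitions, bucketing by multiplier and by weight & one rounding of the coefficients\\ \hline
Decomposition & expander decomposition, expander pruning, degree pruning & level sets of the queries\\ \hline
Reference vector & approximate least eigenvector & an earlier query\\ \hline
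Test for rebuilding & Johnson--Lindenstrauss sketch & a few random edges\\ \hline
Analysis & Cheeger's inequality, spectral approximation, eigenvector uniformity & Lemmas~\ref{lem:progress}, \ref{lem:mass}, and \ref{lem:charge}\\ \hline
\end{tabular}
\caption{Ingredients of the two heavy hitter data structures.}\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Generalized flow.}
Ignoring $\polylog(W/\delta)$ factors, Daitch and Spielman \cite{ds08} obtained time $\wt O(m^{1.5})$ for lossy flows, and the IPM of Lee and Sidford \cite{ls14} lowered this to $\wt O(m\sqrt n)$. To our knowledge, \cite{jkls25} contains the only earlier proof of Theorem~\ref{thm:main}. Jiang, Li, Sidford, and Zhang \cite{jlsz26} recently solved a convex generalization in time $\wt O(m+n\sqrt m)$, using the data structure of \cite{jkls25} as a subroutine.

\paragraph{Ordinary flow.}
For $\gamma=\one$ the bound $\wt O(m+n^{1.5})$ is due to \cite{bll21}, with the expander-based heavy hitter data structure of \cite{bln20}. Our construction removes the expanders from that algorithm too. Faster algorithms are known in this case \cite{ckl22,wic26}, but we know of no extension of them to general $\gamma$.

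\paragraph{Origins of the techniques.}
Bounding an edge by values at its endpoints, after a shift of the query, comes from \cite{bln20}. From \cite{jkls25} we keep three ideas: rescale vertices so that all multipliers are close to $1$, shift along a stored vector instead of $\one$, and charge replacements of that vector to a geometrically decreasing quantity. Using a copy of each variable for each sign follows Hochbaum \cite{hoc04}. Testing a set by sampling its edges, paying for the smaller side, and moving a sparse cut elsewhere follows the dynamic connectivity algorithm of Henzinger and King \cite{hk99}. Insertions use the binary counter of Bentley and Saxe \cite{bs80}, as in \cite{jkls25}. Randomly shifted grids are standard; see for example \cite{aro98}.

\subsection{Organization}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cover} builds the data structure. Section~\ref{sec:lp} states the cited results and deduces Theorem~\ref{thm:main}.

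\section{Technical Overview}\label{sec:overview}

\paragraph{The prior approach.}
After rescaling, each row of $\mg\ma$ is an edge $e=(a,b)$ whose value on a query $y$ is $r_e(y)=y_a-\eta_ey_b$, with $\eta_e$ close to $1$. Suppose we know a positive vector $v$ for which every $r_e(v)$ is small. Write $y=\alpha v+w$. Then $|r_e(y)|$ is at most about $|w_a|+|w_b|+|\alpha r_e(v)|$, so large entries can be found by scanning the vertices where $w$ is large. This is efficient if these upper bounds are not much larger in $\ell_2$ than the true values. To make that so for \emph{every} query, the graph should be an expander and $v$ should be nearly a least eigenvector. Maintaining these two properties, the first by the tools of \cite{sw19}, is what makes the proof in \cite{jkls25} long.

\paragraph{Letting the query repair the structure.}
We need the upper bounds to be tight only for the query at hand, and a query for which they are loose shows how to improve the structure. Choose $\alpha$ so that $w$ has median zero. Group the vertices into \emph{bands} by the sign and approximate size of $w_a$, with one central band for the values near zero, and sample a few edges at each band.

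If a sampled edge has a value comparable to its upper bound, or leaves the band, we keep the band. Its upper bounds are then accounted for by the true values and by the few edges that cross between bands. Otherwise we split the band off as a new piece and reinsert its few exceptional edges. A non-central band has at most half of the vertices. On the central band $y$ is nearly a multiple of $v$ but has smaller edge values, so $y$ is a better reference vector than $v$. Each kind of progress can happen to an edge only logarithmically often, which pays for the split.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matrices.}
For a vector $g$ we write $\mg$ for the diagonal matrix with diagonal $g$. We write $\mh\approx_\epsilon\mm$ if $\exp(-\epsilon)\mm\preceq\mh\preceq\exp(\epsilon)\mm$. The \emph{spread} of a vector or matrix is the largest ratio between the absolute values of two non-zero entries. For an integer $U$, a matrix is \emph{$U$-rounded} if every non-zero entry has the form $\pm\exp(j/U)$ with $j\in\Z$.

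\paragraph{Graphs.}
Graphs may have parallel edges. An \emph{incidence} is a pair $(a,e)$ in which $a$ is an endpoint of the edge $e$. The \emph{volume} of a vertex set $S$ is the number of incidences with $a\in S$.

\paragraph{Model and guarantees.}
The input is real, and we count operations on reals at unit cost, including $\exp$, $\ln$, rounding, and drawing a uniform number from $[0,1)$. Time bounds for data structures are amortized over all operations. Inputs may be \emph{adaptive}: they may depend on all earlier random choices.

\section{Dynamic Covers for Two-Sparse Matrices}\label{sec:cover}

Both heavy hitter queries and sampling queries will be answered from the following object.

\begin{definition}[Cover]
A \emph{cover} of $z\in\R^m$ is a family of pairs $(F_j,t_j)$, with $F_j\subseteq[m]$ and $t_j\ge0$, such that each $e$ with $z_e\ne0$ lies in some $F_j$ with $t_j\ge|z_e|$, and no $e$ lies in more than two of the sets. Its \emph{mass} is $\sum_j|F_j|\,t_j^2$.
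\end{definition}

\begin{theorem}[Dynamic covers]\label{thm:cover}
Let $U\ge m+n$ be an integer and let $\ma\in\R^{m\times n}$ be two-sparse and $U$-rounded. There is a data structure that stores $g\in\R^m$, initially zero, and supports up to $U$ adaptive operations of the following kinds, provided that $\mg\ma$ always has spread at most $U$.
\begin{itemize}
\item $\textsc{Scale}(e,s)$: set $g_e\gets s$, in amortized time $\polylog(U)$.
\item $\textsc{Cover}(h)$: return a cover of $\mg\ma h$ of mass at most $\polylog(U)\cdot\|\mg\ma h\|_2^2$, in amortized time $n\cdot\polylog(U)$. The sets are given as pointers to arrays, and each row can look up the pairs containing it.
\end{itemize}
All of these guarantees hold together with probability $1-U^{-C}$, for any prescribed constant $C$.
\end{theorem}

Throughout the section $c_0$ is a large integer constant, and
\[
L=\lceil\log_2U\rceil,\qquad k=c_0^2L^3,\qquad K=100k .
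\]

\subsection{Reduction to a Graph with Multipliers Close to One}

For $p\ne0$, let $\langle p\rangle$ be $p$ rounded away from zero to a number of the form $\pm\exp(j/(8K))$, $j\in\Z$. Write each non-zero row of $\mg\ma$ as $(\mg\ma h)_e=ph_i-qh_j$ with $p,q\neq0$. For a row with a single entry, take $i=j$ and $q=-p$. Represent the row by an edge $e=(a,b)$ with multiplier $\eta_e$, where
\[
a=(i,\langle p\rangle),\qquad b=(j,\langle q\rangle),\qquad \eta_e=\frac{q/\langle q\rangle}{p/\langle p\rangle}.
\]
Note that $a\ne b$. For a vector $y$ on the vertices put $r_e(y)=y_a-\eta_ey_b$. A query $h$ is represented by $y_{(i,s)}=sh_i$, so that $(\mg\ma h)_e=\frac{p}{\langle p\rangle}r_e(y)$. Both $p/\langle p\rangle$ and $q/\langle q\rangle$ lie in $(\exp(-\frac1{8K}),1]$, and $\ln|q/p|\in\frac1U\Z$ because $g_e$ cancels. Hence
\begin{equation}\label{eq:lift}
\tfrac12|r_e(y)|\le|(\mg\ma h)_e|\le|r_e(y)|,\qquad |\eta_e-1|\le\frac1{4K},\qquad \ln\eta_e\in\frac{1}{8KU}\Z .
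\end{equation}
By the bound on the spread, the edges present at any one time have $O(nKL)$ distinct endpoints. A \textsc{Scale} operation is at most one edge deletion and one edge insertion.

\subsection{The Data Structure}

\paragraph{Clusters.}
The edges are partitioned into \emph{clusters}. A cluster is stored as a graph of its own, by adjacency arrays, and it drops a vertex that becomes isolated. It carries a \emph{reference vector} $v$ on its vertices and a \emph{tolerance} $\rho\in[0,\frac1{4K}]$ such that
\begin{equation}\label{eq:inv}
v\ge\one\qquad\text{and}\qquad |r_e(v)|\le\rho\ \text{ for every edge $e$ of the cluster.}
\end{equation}
A \emph{fresh} cluster has $v=\one$ and $\rho=\frac1{4K}$. By \eqref{eq:lift}, any set of edges can form a fresh cluster.

\paragraph{Updates.}
A deleted edge is removed from its cluster. Inserted edges are numbered $1,2,\dots$. After the $N$-th insertion, let $2^j$ be the largest power of two dividing $N$. We take all surviving edges with numbers in $(N-2^j,N]$ out of their clusters and make them one fresh cluster.

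The binary expansion of $N$ divides $[N]$ into $O(\log N)$ blocks, each of which was once made into a single cluster. Queries will only split clusters into vertex-disjoint pieces. So the clusters within one block are vertex-disjoint, and all clusters together have $O(nKL\log N)$ vertices.

\paragraph{Queries.}
A query $y$ is processed on each cluster separately. Let $\alpha$ be a median of the numbers $y_a/v_a$ over the vertices of the cluster, and define
\[
w=y-\alpha v,\qquad \theta=K\rho|\alpha|,\qquad t_a=\max\{|w_a|,\theta\},\qquad t_e=\max\{t_a,t_b\}\ \text{ for }e=(a,b).
\]
These quantities stay fixed during the query. By \eqref{eq:lift} and \eqref{eq:inv},
\begin{equation}\label{eq:key}
|r_e(y)-(w_a-w_b)|=|\alpha r_e(v)+(1-\eta_e)w_b|\le\frac{5t_e}{4K},
\qquad\text{and so}\qquad |r_e(y)|\le3t_e .
\end{equation}

Given a shift $s\in[0,1)$, the \emph{cut points} are those numbers $\pm2^{j+s}$, $j\in\Z$, whose absolute value exceeds $\theta$. Two vertices $a,b$ are in the same \emph{band} if no cut point lies between $w_a$ and $w_b$. (The shift will be random, so almost surely no $w_a$ is a cut point.) The \emph{central} band consists of the vertices with no cut point between $w_a$ and $0$. We have $\theta\le t_a\le2\theta$ on the central band. On every other band $w_a$ is non-zero and has constant sign. On each band $t_a$ varies by a factor of at most $2$.

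An edge $e$ is \emph{good} if its endpoints lie in one band and $|r_e(y)|<t_e/(8K)$. Otherwise it is \emph{bad}. The query runs Algorithm~\ref{alg:cover} on every cluster that exists when the query begins. Evicted edges are inserted again, as new edges, just before the next operation.

\begin{algorithm}[ht]
\caption{$\textsc{Cover}$ on a cluster $\mathcal C$ with reference vector $v$ and tolerance $\rho$}\label{alg:cover}
\DontPrintSemicolon
Compute $\alpha$, $w$, $\theta$, and the numbers $t_a$.\;
\For{$c_0L$ rounds}{
 Draw $s\in[0,1)$ uniformly and divide the vertices of $\mathcal C$ into bands.\;
 At each band draw $k$ incidences, uniformly and independently. The band \emph{passes} if all $k$ edges are good.\;
 \For{each band $S$ that passed}{
  \emph{Evict} the bad edges at $S$ from $\mathcal C$, and \emph{move} the good edges at $S$ to a new cluster $\mathcal C'$.\;
  \eIf{$S$ is not central}{
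   Give $\mathcal C'$ the reference vector $v$ and tolerance $\rho$.\;
  }{
   Give $\mathcal C'$ the reference vector $2y/\alpha$ and tolerance $\rho/2$.\label{line:refine}\;
   If some $v'\ge\one$ has $r_e(v')=0$ on all of $\mathcal C'$, use $v'$ and tolerance $0$ instead.\label{line:exact}\;
  }
 }
}
Output $(\{e\},|r_e(y)|)$ for each edge $e$ that was moved or evicted.\;
Output $(\{\text{edges of $\mathcal C$ at $a$}\},3t_a)$ for each vertex $a$ remaining in $\mathcal C$.\;
\end{algorithm}

Line~\ref{line:exact} takes linear time: propagate positive values along a spanning forest, check the other edges, and scale up. By \eqref{eq:lift} and \eqref{eq:key}, the output is a cover of $\mg\ma h$ as long as \eqref{eq:inv} holds.

\subsection{Analysis}

We first show that every move makes progress.

\begin{lemma}[Progress]\label{lem:progress}
Every cluster satisfies \eqref{eq:inv}. After an edge is placed in a fresh cluster, it moves $O(L)$ times before it is next placed in one. The implied constant does not depend on $c_0$.
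\end{lemma}
\begin{proof}
For \eqref{eq:inv} only Line~\ref{line:refine} needs checking. A central band that passes contains a good edge, and each of its good edges has $|r_e(y)|<2\theta/(8K)=\rho|\alpha|/4$. Hence $\rho>0$, $\alpha\ne0$, and $|r_e(2y/\alpha)|\le\rho/2$. On the band we also have $2y_a/\alpha=2v_a+2w_a/\alpha\ge2-4K\rho\ge1$.

Now follow one edge. Neither the number of vertices nor the tolerance of its cluster increases, and it moves at most once per query. Since $v>0$ and $\alpha$ is a median, at most half of the vertices have $w_a>0$ and at most half have $w_a<0$. So a query that moves the edge with a non-central band halves the number of vertices. This happens at most $\log_2(2m)$ times.

A move with the central band requires $\rho>0$ and halves $\rho$. After $\lceil\log_2(8mU)\rceil$ such moves, Line~\ref{line:refine} has produced a pair $(v,\rho)$ with $\rho\le1/(32KUm)$. As $v_a$ and $\eta_ev_b$ are at least $1/2$, \eqref{eq:inv} gives $|\ln v_a-\ln v_b-\ln\eta_e|\le2\rho$. The signed sum of $\ln\eta_e$ around any cycle of the cluster therefore has absolute value at most $2m\rho<1/(8KU)$, and by \eqref{eq:lift} it is zero. Thus the equations $\ln v'_a-\ln v'_b=\ln\eta_e$ have a solution, and Line~\ref{line:exact} sets the tolerance to $0$. No further central move is possible.
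\end{proof}

Next we show that the upper bounds on what remains of a cluster are tight in $\ell_2$.

\begin{lemma}[Mass]\label{lem:mass}
Fix a cluster and a query $y$, and let $Q=\sum_er_e(y)^2$, summed over the edges of the cluster. With probability at least $1-4mU^{-c_0}$, the part of the cluster that remains after the last round satisfies $\sum_a\deg(a)\,t_a^2\le24K^3Q$.
\end{lemma}
\begin{proof}
Call $e=(a,b)$ \emph{light} if $|r_e(y)|<t_e/(8K)$. A light edge is bad only if the interval $J$ between $w_a$ and $w_b$ contains a cut point. By \eqref{eq:key}, $J$ has length $|J|\le2t_e/K$. A cut point $z\in J$ has $|z|=\max\{|z|,\theta\}\ge t_e-|J|\ge t_e/2$. The random points $\pm2^{j+s}$ have expected density $1/(|z|\ln2)$ at $z$. So in each round
\begin{equation}\label{eq:cut}
\Pr[e\text{ is bad}]\le\frac{2t_e}{K}\cdot\frac{2}{t_e\ln2}\le\frac6K\qquad\text{for every light edge }e.
\end{equation}

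Fix any $M>24K^3Q$. Put $\psi_a=\min\{t_a^2,2M\}$, and let $\Phi=\sum_a\deg(a)\psi_a$ for the current cluster. This potential starts at no more than $4mM$ and never increases.

Consider one round, and condition on the shift. Let $S$ be a band in which a fraction $f$ of the incidences have a bad edge. If $S$ passes, it leaves the cluster. By the union bound it stays with probability at most $kf$. Since $\psi$ varies by a factor of at most $4$ on $S$,
\[
kf\sum_{a\in S}\deg(a)\psi_a\;\le\;4k\sum_{(a,e):\ a\in S,\ e\text{ bad}}\psi_a .
\]
Sum over the bands and average over the shift. For light edges use \eqref{eq:cut}. Each of the two incidences of any other edge has $\psi_a\le t_e^2\le64K^2r_e(y)^2$. The potential $\Phi'$ after the round thus satisfies
\[
\E[\Phi']\le4k\Big(\frac6K\Phi+128K^2Q\Big)\le\frac\Phi4+6K^3Q\le\frac{\Phi+M}{4}.
\]
So the expectation of $\Phi\cdot1[\Phi>M]$ is at least halved in every round. By Markov's inequality, the final potential exceeds $M$ with probability at most $4m2^{-c_0L}\le4mU^{-c_0}$. If it is at most $M$, then no remaining vertex has $\psi_a=2M$, and so $\sum_a\deg(a)t_a^2\le M$. The algorithm does not depend on $M$, so we may let $M$ decrease to $24K^3Q$.
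\end{proof}

Finally we pay for the splitting. Let $N_0$ be the number of insertions made so far by \textsc{Scale}, let $N$ be the number of all insertions so far, and let $T$ be the total volume of the bands that have passed.

\begin{lemma}[Charging]\label{lem:charge}
With probability $1-U^{-\Omega(c_0)}$, we have $N\le2N_0$ and $T=O(N_0L^2)$ at all times.
\end{lemma}
\begin{proof}
Let $\phi=1/(c_0L^2)$. A band in which more than a $\phi$ fraction of the incidences have a bad edge passes with probability at most $(1-\phi)^k\le U^{-c_0}$. At most $U\cdot c_0L\cdot2m$ bands are ever tested, so we may assume that no such band passes. Then there have been at most $\phi T$ evictions, and $N\le N_0+\phi T$.

Each of the $N$ inserted edges is placed in at most $1+\log_2N$ fresh clusters, at most one for each value of $j$. By Lemma~\ref{lem:progress} it moves $O(L)$ times after each placement, and it is evicted at most once. Every incidence counted by $T$ belongs to an edge that is moved or evicted in that round. So as long as $N\le3U$ we have $T\le c_1NL^2$, where $c_1$ does not depend on $c_0$. Taking $c_0\ge2c_1$ gives $N\le N_0+N/2$, that is, $N\le2N_0\le2U$. Since $N$ grows by one at a time, it never reaches $3U$.
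\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Each probability bound above holds conditionally on the past, so adaptive inputs do no harm. There are at most $U$ queries and at most $m$ clusters in each. For large $c_0$, the conclusions of Lemmas~\ref{lem:mass} and~\ref{lem:charge} therefore hold throughout with probability $1-U^{-C}$.

\textbf{Mass.} In each cluster the singletons contribute at most $Q$, and the remaining vertices at most $9\cdot24K^3Q$. By \eqref{eq:lift}, the values $Q$ of all clusters sum to at most $4\|\mg\ma h\|_2^2$. So the mass is $O(K^3)\|\mg\ma h\|_2^2$.

\textbf{Time.} The fresh clusters have total size $O(N\log N)$. Moving, evicting, and outputting the edges of passing bands takes time $T\cdot\poly(L)$. By Lemma~\ref{lem:charge}, both are $\poly(L)$ per call to \textsc{Scale}. The rest of a query computes medians, forms bands, samples incidences (by binary search in the prefix sums of the degrees), and outputs one pointer per vertex. This costs $\poly(L)$ for each of the $O(nKL^2)$ vertices of the clusters.
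\end{proof}

\section{Two-Sparse Linear Programs and Generalized Flows}\label{sec:lp}

In this section $Z\ge m$ is a bound on the numbers in the linear program, and $\wt O(\cdot)$ also hides $\polylog(Z)$ factors.

\subsection{The Interior Point Method and the Solver}

We state the IPM of \cite{bll21} for the running times that we need.

\begin{definition}[Data structures for the IPM, after Definitions 3.1, 6.2, and 6.3 of \cite{bll21}]\label{def:ds}
Fix $\ma\in\R^{m\times n}$. Each of the following data structures is initialized in time $\wt O(m)$, and allows an entry of a stored vector to be changed in time $\wt O(1)$.
\begin{itemize}
\item \textsc{HeavyHitter} stores $g\in\R^m$. Given $h$ and $\epsilon>0$, it lists all $e$ with $|(\mg\ma h)_e|\ge\epsilon$, in time $\wt O(\epsilon^{-2}\|\mg\ma h\|_2^2+n)$.
\item \textsc{HeavySampler} stores $g\in\R^m$ and $\ov\tau\in\R^m_{>0}$ with $\|\ov\tau\|_1=\wt O(n)$. Given $\kappa=\wt O(1)$ and $h$ with $\|\mg\ma h\|_2^2=O(m/n)$, it returns a diagonal matrix $\mr$ with independent entries, in expected time $\wt O(m/\sqrt n+n)$. Here $\mr_{ee}$ is $1/p_e$ with probability $p_e$ and $0$ otherwise, for some $p_e\ge\min\{1,\kappa\max\{|(\mg\ma h)_e|,\ov\tau_e\}\}$.
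\item \textsc{InverseMaintenance} stores $g\in\R^m_{>0}$. Given $\ov g\ge0$ with $\ma^\top\ov\mg\ma\approx_{1/2}\ma^\top\mg\ma$, a vector $z$, and $\epsilon\in(0,1)$, it returns $\mh^{-1}z$ for some $\mh\approx_\epsilon\ma^\top\ov\mg\ma$, in time $\wt O((n+\nnz(\ov g))\log(2/\epsilon))$. Calls with the same $\ov g$ and $\epsilon$ use the same $\mh$.
\end{itemize}
\end{definition}

\begin{theorem}[IPM, Theorem 6.1 and Lemmas 4.11, 4.12, and 4.46 of \cite{bll21}]\label{thm:ipm}
Consider \eqref{eq:lp}, where $\ma$ has full column rank and each row has between one and $O(1)$ non-zero entries. Suppose that all numbers in the input are at most $Z$ in absolute value, that $u_i-\ell_i\ge1/Z$ for all $i$, and that $\ma^\top(\ell+u)/2=b$. Given the data structures of Definition~\ref{def:ds} for adaptive inputs, an algorithm running in time $\wt O(m+n^{1.5})$ finds, with high probability in $n$, a point $\ell\le x\le u$ and a positive diagonal matrix $\md$ such that
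\begin{equation}\label{eq:final}
x'=x-\md\ma(\ma^\top\md\ma)^{-1}(\ma^\top x-b)
\end{equation}
is feasible and has $c^\top x'\le\OPT+1/Z$. The matrix $\md$ and all vectors $g$ stored in the data structures have spread $\exp(\wt O(1))$.
\end{theorem}

For comparison with \cite{bll21}, we record how this statement specializes theirs.

\emph{Time.} With initialization time $P$, update times $c_i$, and additive query time $Q$, their Theorem~6.1 gives the bound $\wt O\big((\sqrt{P\sum_ic_i}+\sqrt n(Q+n))\log(\mu^{\rm init}/\mu^{\rm final})\big)$, where $\mu$ is the path parameter. We take $P=\wt O(m)$, $c_i=\wt O(1)$, and $Q=\wt O(m/\sqrt n+n)$.

\emph{Endpoints and spread.} The gradient of the barrier vanishes at $(\ell+u)/2$. So this point, with dual slack $c$, is centered for some $\mu^{\rm init}=\poly(Z)$, as in their Section~8.2. The correction \eqref{eq:final} is the linear solve of their Lemma~4.11. It leaves a gap $O(n\mu^{\rm final})$, so $\mu^{\rm final}=1/\poly(Z)$ suffices. The weights are products of bounded powers of the Lewis weights, which lie in $[n/m,2]$, and of the second derivatives of the barrier, whose spread is bounded by their Lemma~4.46.

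\emph{Sampling.} A sampled step $y=\mg\ma h$ has $\sum_e\ov\tau_ey_e^2=O(1)$ with $\ov\tau_e=\Omega(n/m)$, which gives $\|y\|_2^2=O(m/n)$. Their Definition~4.13 accepts any \emph{valid} $\mr$. This refers to an accuracy $\xi=1/\wt O(1)$ and to a row scaling $\ov\ma$ of $\ma$ with leverage scores $\sigma_e=O(\ov\tau_e)$. It asks that $\E\mr=\mI$, $\mathrm{Var}[\mr_{ee}y_e]\le\xi|y_e|$, $\E\mr_{ee}^2\le2/\sigma_e$, and $\E[\mr_{ee}\mr_{ff}]\le2$ for $e\neq f$. It also asks that $\|\mr y-y\|_\infty\le\xi$ and $\ov\ma^\top\mr\ov\ma\approx_\xi\ov\ma^\top\ov\ma$ with high probability. Independent sampling with $\kappa=\Theta(\xi^{-2}\log m)$ is valid. The last condition is the matrix Chernoff bound \cite{tro12}. The others hold by independence and because each $e$ has either $p_e=1$ or $p_e\ge\max\{|y_e|/\xi,\sigma_e\}$.

We also use the following two results on linear systems.

\begin{theorem}[M-matrix scaling, Theorem 4.5 of \cite{ds08}]\label{thm:ds}
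Let $\mb$ be a two-sparse matrix with $m'$ rows such that $\mb^\top\mb$ has non-positive off-diagonal entries and eigenvalues in a given interval $[\lambda,\lambda']$, $\lambda>0$. In expected time $\wt O(m'\log(2\lambda'/\lambda))$ one can find a positive diagonal $\ms$ for which $\ms\mb^\top\mb\ms$ is diagonally dominant.
\end{theorem}

\begin{theorem}[Diagonally dominant systems \cite{st14}]\label{thm:st}
Let $\mm\succ0$ be symmetric and diagonally dominant, and let $\epsilon\in(0,1)$. In time $\wt O(\nnz(\mm)\log(2/\epsilon))$ one can construct a linear operator $\mh^{-1}$ that can be applied within the same time bound and w.h.p.\ satisfies $\mh\approx_\epsilon\mm$.
\end{theorem}

\subsection{Data Structures for the IPM}

\begin{lemma}\label{lem:ds}
Let $\ma$ be two-sparse and $U_0$-rounded with $U_0\le Z$. Suppose that $W_{\ma}\le Z$ and $\ma^\top\ma\succeq\mI$. Then the data structures of Definition~\ref{def:ds} can be implemented w.h.p., with amortized expected time bounds, for $\poly(Z)$ adaptive operations in which $g$ has spread $\exp(\wt O(1))$.
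\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:cover} with $U$ a sufficiently large multiple of $U_0$ such that $\log U=\wt O(1)$. Initialization is $m$ calls to \textsc{Scale}. For a query $h$, let $(F_j,t_j)_j$ be the cover of $\mg\ma h$, and let $M=\wt O(\|\mg\ma h\|_2^2)$ be its mass.

\textbf{Heavy hitters.} Evaluate the rows in the sets $F_j$ with $t_j\ge\epsilon$. These include all heavy rows, and the sets have total size at most $M/\epsilon^2$.

\textbf{Sampler.} Round each $\max\{\ov\tau_e,1/m\}$ up to a power of two $t$, and keep an array $F$ of the rows with each value of $t$. Append these $\wt O(1)$ pairs $(F,t)$ to the cover. For each pair, select every row of $F_j$ independently with probability $q_j=\min\{1,\kappa t_j\}$. By skipping through the array in geometrically distributed steps, this takes constant time per pair and per selection. Row $e$ is selected at least once with probability $p_e=1-\prod_{j:e\in F_j}(1-q_j)\ge\max_{j:e\in F_j}q_j$, which is large enough. The product has at most three factors, so we can compute $p_e$ for each selected row. By Cauchy--Schwarz, the expected number of selections is at most
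\[
\kappa\sum_j|F_j|t_j\le\kappa\big(\sqrt{2mM}+2\|\ov\tau\|_1+2\big)=\wt O(m/\sqrt n+n).
\]

\textbf{Inverse maintenance.} We track only $\min_eg_e$ and $\max_eg_e$, and solve each system from scratch using the sign change of \cite[Section~11]{ajss19}. Let $\lambda=\epsilon\min_eg_e/4$ and $\mm=\ma^\top\ov\mg\ma+\lambda\mI$, so that $\mm\approx_{\epsilon/2}\ma^\top\ov\mg\ma$. Form $\mb$ from the non-zero rows of $\ov\mg^{1/2}\ma$ and the rows of $\sqrt\lambda\,\mI$, negating one entry in every row that has two entries of the same sign. Theorem~\ref{thm:ds} applies to $\mb$ with $\lambda'/\lambda=\exp(\wt O(1))/\epsilon$ and yields $\ms$. The matrices $\mm$ and $\mb^\top\mb$ have the same diagonal, and $|\mm_{ij}|\le|(\mb^\top\mb)_{ij}|$ for all $i,j$. So $\ms\mm\ms$ is diagonally dominant as well. Apply Theorem~\ref{thm:st} to it with accuracy $\epsilon/2$, multiply the operator by $\ms$ on both sides, and keep the result for repeated calls.
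\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Preprocessing.} Assume $\delta\le1/2$. If every width $u_i-\ell_i$ is at most $\delta/(mW)$, return $x=\ell$. It is within $\delta/(mW)$ of an optimal solution in each coordinate, which suffices. Otherwise every width is at least $\delta/(mW^2)$. Fix each variable whose row is zero at its cheaper endpoint. Add equations $0=0$ until $n\ge m^{2/3}+\log(W/\delta)$. This does not affect the claimed running time, and it makes high probability in $n$ sufficient.

\textbf{An auxiliary program.} Let $\Lambda=12mW^2/\delta$ and $U_0=\lceil8mW^2\Lambda/\delta\rceil$. Round the non-zero entries of $\ma$ toward zero to get a $U_0$-rounded matrix $\wt\ma$. Each changes by at most $W/U_0$, so
\begin{equation}\label{eq:round}
\|(\ma-\wt\ma)^\top x\|_1\le2mW^2/U_0\le\delta/(4\Lambda)\qquad\text{whenever }\ell\le x\le u.
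\end{equation}
We add two penalized slack variables per equation, as in \cite{ds08}, with bounds that make the midpoint feasible, as in \cite{bll21,wic26}. With $d=b-\wt\ma^\top(\ell+u)/2$, the program is
\[
\min\big\{c^\top x+\Lambda\one^\top(z^++z^-)\;:\;\wt\ma^\top x+z^+-z^-=b,\ \ \ell\le x\le u,\ \ 0\le z^\pm\le2+2\max\{\pm d,0\}\big\}.
\]
Its constraint matrix $\wh\ma$ stacks $\wt\ma$, $\mI$, and $-\mI$. This matrix is two-sparse and $U_0$-rounded, it has at most $m+2n$ rows, and $\wh\ma^\top\wh\ma\succeq\mI$. So Theorem~\ref{thm:ipm} and Lemma~\ref{lem:ds} apply with some $Z=\poly(mnW/\delta)$, $Z\ge4/\delta$. Within the claimed time they determine, through \eqref{eq:final}, a feasible point $(x',z^+,z^-)$ whose cost is within $\delta/4$ of optimal.

\textbf{Accuracy.} By \eqref{eq:round}, an optimal solution of \eqref{eq:lp} extends to a feasible point of the auxiliary program with cost at most $\OPT+\delta/4$. Hence
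\[
c^\top x'+\Lambda\one^\top(z^++z^-)\le\OPT+\delta/2 .
\]
In particular $c^\top x'\le\OPT+\delta/2$. Since $\OPT-c^\top x'\le2mW^2$, we also get $\one^\top(z^++z^-)\le3mW^2/\Lambda=\delta/4$. With \eqref{eq:round} this gives $\|\ma^\top x'-b\|_\infty\le\delta/2$.

\textbf{The last solve.} Let $\Delta$ be the correction subtracted in \eqref{eq:final}. The solver of Lemma~\ref{lem:ds}, run with accuracy $\epsilon$, yields $\wt\Delta$ with $\|\md^{-1/2}(\wt\Delta-\Delta)\|_2\le2\epsilon\|\md^{-1/2}\Delta\|_2$. Now $\Delta$ is a difference of two points of the box, and $\md$ has spread $\exp(\wt O(1))$. So $\log(1/\epsilon)=\wt O(1)$ suffices to compute $x'$ to within $\delta/(2mW)$ in each coordinate. Clipping the result to $[\ell,u]$ does not increase this error. The cost and each equation change by at most $\delta/2$, so the clipped vector is as required.

Some of the time bounds hold in expectation. To obtain a fixed bound, abort any run that exceeds a large constant times the expected time, and make $O(\log m)$ independent attempts.
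\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
For minimum cost flow, apply Theorem~\ref{thm:main} with $\ma=\mb_G$, $b=d$, and $\ell=0$. Feasibility gives $\|d\|_\infty\le mW^2$. For maximum flow, let $\ma$ be $\mb_G$ without columns $s$ and $t$, let $b=0$ and $\ell=0$, and let $-c$ be column $t$ of $\mb_G$.
\end{proof}

For maximum flow with $\gamma\le\one$, \cite{jkls25} go on to make the flow exactly feasible by Lemma~3.2 of \cite{ds08}. That step uses only the guarantee of Corollary~\ref{cor:flow}, so it applies here without change.

\section{Conclusion and Open Problems}

The heavy hitter problem for two-sparse matrices does not require a decomposition that is good for all vectors. It is enough to refine the decomposition when a query shows it to be inadequate. With this change, nearly all of the remaining complexity behind Theorem~\ref{thm:main} lies in the general-purpose IPM.

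We leave two questions open. Our data structure uses randomness to recognize loose bands in sublinear time; is there an equally simple deterministic version with polylogarithmic overhead? And can the $n^{1.5}$ term be removed for generalized flows, as it has been for ordinary flows \cite{ckl22,wic26}? The second question was already raised in \cite{jkls25}.

\end{document}
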